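\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoD}{Theorem D}
\newtheorem*{theoE}{Theorem E}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\vL}{\vec\Lambda}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fix}{\operatorname{Fix}}
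\newcommand{\inte}{\operatorname{int}}

\title[Bounded deviations for minimal laminations]{A short proof of bounded deviations for minimal laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guih\'eneuf and Tal proved that the lamination of a minimal non-closed class of a surface homeomorphism is orientable, and that orbits have bounded deviations both across it and against it. We give a shorter proof of their four theorems. It starts from the fact that the leaves of Le Calvez's foliation have uniformly bounded projections on the geodesics of the lamination. From forcing theory it needs only the basic concatenation lemma, whose short proof is included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rotation set describes orbits up to an error that is sublinear in time, and a bounded deviations theorem says that this error is in fact bounded. Consider a torus homeomorphism whose rotation set is a segment of irrational slope ending at the origin. Silva Salom\~ao and Tal \cite{SST} showed that its orbits drift by a bounded amount across the segment, and Liu and Tal \cite{LT} that they backtrack by a bounded amount along it.

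In genus at least $2$, directions are replaced by geodesics. Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GSGL} proved that typical orbits of positive speed are tracked by geodesics, and they sorted the ergodic measures into classes according to how these geodesics cross. The counterpart of an irrational direction is a \emph{minimal non-closed class}. Its geodesics form a minimal lamination that contains no closed geodesic and is crossed by no tracking geodesic (see Subsection~\ref{SecTrack}). The basic example is a flow that is quasi-minimal on a subsurface.

Guih\'eneuf and Tal \cite{GT2} extended both torus theorems to these classes. Their proof, the only one we know, relies on the horseshoe theorem of \cite{LCT2}. It also needs an analysis, set out in the companion paper \cite{GT1}, of the ways in which a transverse path can draw, cross, visit or accumulate in a band of leaves. Here we prove the same theorems without either ingredient.

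\subsection{Main results}

Throughout, $S$ is a closed connected orientable hyperbolic surface and $f$ is a homeomorphism of $S$ isotopic to the identity. We write $\wt f$ for the lift of $f$ to the universal cover $\wt S$ that commutes with the deck group $\G$. We fix a measure $\mu$ in a minimal non-closed class, with lamination $\Lambda_i$ and associated subsurface $S_i$. Let $\vL$ be the closure of the set of oriented tracking geodesics $\gamma_{\wt z}\subset\wt S$ of the lifts of $\mu$-typical points.

For an oriented geodesic $\gamma$, we denote by $V_C(\gamma)$ its closed $C$-neighbourhood, and by $L(V_C(\gamma))$ and $R(V_C(\gamma))$ the left and right components of the complement. The map $\pr_\gamma:\wt S\to\gamma\simeq\R$ is the orthogonal projection, and $i_*$ is induced by inclusion in $S$.

The four theorems below are due to Guih\'eneuf and Tal, and we keep their lettering. They state them for the geodesic of one typical point; our constants serve for all of $\vL$. Corollaries C and F of \cite{GT2} are deduced there from these theorems, and we do not return to them.

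\subsubsection*{Orientability}

\begin{theoA}
The lamination $\Lambda_i$ is orientable.
\end{theoA}

\subsubsection*{Deviations across the lamination}
This is the main statement.

\begin{theoB}
There are $C_0>0$ and a finite connected graph $X\subset S$ with $i_*\pi_1(S_i)\subset i_*\pi_1(X)$ that have the following property. Let $\wt X\subset\wt S$ be the preimage of $X$, let $\gamma\in\vL$, and let $\X^-\subset L(V_{C_0}(\gamma))$ and $\X^+\subset R(V_{C_0}(\gamma))$ be components of $\wt S\setminus\wt X$. Then $\wt f^n(\X^-)\cap\X^+=\emptyset$ for all $n\in\Z$.
\end{theoB}

The graph can be dispensed with if the contractible fixed points form an \emph{inessential} set, that is, a set with a neighbourhood in which every loop is contractible in $S$.

\begin{theoD}
If the set of contractible fixed points of $f$ is inessential, there is $\overline C>0$ such that, for every $\gamma\in\vL$, no orbit of $\wt f$ meets both $L(V_{\overline C}(\gamma))$ and $R(V_{\overline C}(\gamma))$. Moreover, for $\mu$-almost every $z$, the orbit of any lift $\wt z$ stays in $V_{\overline C}(\gamma_{\wt z})$.
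\end{theoD}

\subsubsection*{Deviations along the lamination}

\begin{theoE}
There is $C>0$ such that $\pr_\gamma(\wt f^n(y))-\pr_\gamma(y)\ge -C$ for all $\gamma\in\vL$, $y\in\wt S$ and $n\ge0$.
\end{theoE}

\subsection{Strategy and plan of the paper}

After the preliminaries, Section~\ref{SecLeaves} shows that the leaves of the transverse foliation have uniformly bounded projections on the geodesics of $\vL$. Confining leaves by means of transverse loops is an idea from \cite{LC,LCT1}, and two loops crossing the lamination in opposite directions already appear in \cite[Section~5]{GT2}. There they come last: they are found with Atkinson's theorem, once transverse intersections have been excluded. Our observation is that such loops come from recurrence alone, and that they should be used first. They force the leaves met by a typical trajectory to converge to the ends of its geodesic. This removes every case of accumulation or of equivalence at infinity.

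Section~\ref{SecCross} shows that no trajectory crosses the band of leaves of a typical one. This is a form of \cite[Proposition~4.3]{GT2}. We prove it by iterating the forcing lemma on five half-planes, and an invariant measure on an annulus replaces the horseshoe theorem.

Section~\ref{SecDir} deduces Theorem E from a count of signs, and Theorem A follows at once. Section~\ref{SecAcross} deduces Theorems B and D. As in \cite{GT2}, which follows \cite{KT,SST}, the graph $X$ is found in an invariant open set containing a typical point. Other borrowings are indicated where they occur, and no result of \cite{GT1,GT2} is assumed.

\section{Notations and preliminaries}

From now on points, paths and geodesics lie in $\wt S$ unless we say otherwise, and they carry no tilde. Let $\overline S=\wt S\cup\partial\wt S$. An oriented geodesic $\gamma$ runs from $\alpha(\gamma)$ to $\omega(\gamma)$ and has sides $L(\gamma)$ and $R(\gamma)$. It \emph{separates} two geodesics if they lie on opposite sides of it and share no endpoint with it. The attracting and repelling fixed points of $T\in\G\setminus\{\Id\}$ are $T^+$ and $T^-$.

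\subsection{The transverse foliation}

\begin{theorem}[\cite{LC,BCL}]
There are an isotopy $I$ from the identity to $f$ and an oriented topological foliation $\F$ of $\dom(I)=S\setminus\Fix(I)$ such that the path under $I$ of each point of $\dom(I)$ is homotopic in $\dom(I)$, with fixed endpoints, to a \emph{transverse} path: one that locally crosses each leaf from left to right.
\end{theorem}

We lift these objects to the preimage $M\subset\wt S$ of $\dom(I)$, and then to the universal cover $\wh M$ of $M$, which is a disjoint union of planes. Hats denote lifts to $\wh M$, and the word \emph{leaf} always refers to the foliation. Points outside $M$ are fixed by $\wt f$. Let $\delta$ bound the diameters of the isotopy paths in $\wt S$.

Choosing one transverse path for each point of $\dom(I)$ and concatenating, we obtain for $y\in M$ the \emph{trajectory} $\beta_y:\R\to M$, with $\beta_y(n)=\wt f^n(y)$. Its \emph{band} $B_y$ is the union of the leaves it meets. A \emph{piece of trajectory} is the restriction of a trajectory to a compact interval.

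A leaf $\phi$ of $\wh M$ is a proper line. It bounds two closed half-planes $\phi^-$ and $\phi^+$, which are unions of leaves. A transverse path crosses $\phi$ at most once, from $\phi^-$ to $\phi^+$. Hence $\wh f(\phi^+)\subset\phi^+$ and $\wh f^{-1}(\phi^-)\subset\phi^-$. We shall use two more facts.
\begin{itemize}
\item[(F1)] Every leaf met by $\beta_y|_{[n,n+1]}$ passes within $\delta$ of $\wt f^n(y)$. Indeed, in $\wh M$ such a leaf meets every path with the same endpoints, and in particular the isotopy path.
\item[(F2)] Every $p\in M$ has an open neighbourhood $V$ such that, for all $u,u'\in V$, the trajectory $\beta_u$ meets the leaf of $p$, and some transverse path goes from $\wt f^{-1}(u)$ to $\wt f(u')$. Indeed, both conditions are open and hold for $u=u'=p$.
\end{itemize}

Disjoint half-planes of a plane are cyclically ordered at infinity, and shrinking them does not change the order. Two pairs of them are \emph{linked} if they alternate. In that case a path-connected set containing one pair meets every path-connected set containing the other. For leaves of $\wh M$, write $\phi\xrightarrow{n}\psi$ if $n\geq0$ and $\wh f^n(\phi^-)\cap\psi^+\ne\emptyset$. Here is the forcing lemma of Le Calvez and Tal \cite[Proposition~20]{LCT1}.

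\begin{lemma}\label{LemForcing}
Suppose that $\phi_1^-,\psi_1^+,\phi_2^-,\psi_2^+$ are pairwise disjoint and that the first two are linked with the last two. If $\phi_1\xrightarrow{m}\psi_1$ and $\phi_2\xrightarrow{n}\psi_2$, then $\phi_1\xrightarrow{m+n}\psi_2$.
\end{lemma}

\begin{proof}
The sets $\wh f^m(\phi_1^-)\cup\psi_1^+$ and $\phi_2^-\cup\wh f^{-n}(\psi_2^+)$ are path-connected and each contains one of the pairs, so they meet. But $\wh f^m(\phi_1^-)$ misses $\wh f^m(\phi_2^-)\supset\phi_2^-$, the set $\wh f^{-n}(\psi_2^+)$ misses $\wh f^{-n}(\psi_1^+)\supset\psi_1^+$, and $\psi_1^+$ misses $\phi_2^-$. So $\wh f^m(\phi_1^-)$ meets $\wh f^{-n}(\psi_2^+)$.
\end{proof}

Let $\eta:\R\to\wt S$ be a proper path and $\sigma$ a compact path with endpoints off $\eta$. Their algebraic intersection number $\sigma\wedge\eta$ depends on $\sigma$ only through its endpoints, and it has the following standard properties.
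\begin{itemize}
\item[(I1)] Suppose that $\eta$ converges to two points of $\partial\wt S$ lying strictly on opposite sides of a geodesic $\gamma$, and that $\sigma$ goes from near $\alpha(\gamma)$ to near $\omega(\gamma)$. Then $\sigma\wedge\eta=\pm1$, according to the side of $\gamma$ on which $\eta$ starts.
\item[(I2)] If both paths lie in $M$ and $\wh\eta$ is a lift of $\eta$, then $\sigma\wedge\eta$ is the sum of the numbers $\wh\sigma\wedge\wh\eta$ over all lifts $\wh\sigma$ of $\sigma$.
\end{itemize}

\subsection{Tracking geodesics}\label{SecTrack}

An ergodic measure $\nu$ has a speed $\vartheta$, the almost sure limit of $d(y,\wt f^n(y))/n$. Suppose $\vartheta>0$. By \cite[Theorems~B and~C]{GSGL}, every lift $y$ of $\nu$-almost every point has an oriented \emph{tracking geodesic} $\gamma_y$, which depends measurably on $y$ and satisfies
\[d\big(\wt f^n(y),\gamma_y(n\vartheta)\big)=o(|n|)\qquad(n\to\pm\infty).\]
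Moreover, the closure $\dot\Lambda_\nu$ of its image in $T^1S$ is almost surely independent of $y$. We write $\alpha(y)$ and $\omega(y)$ for the endpoints of $\gamma_y$.

Two such measures are in the same \emph{class} if their sets $\dot\Lambda$ coincide, or if they are joined by a finite chain of measures in which the geodesics of consecutive terms cross. A class is \emph{minimal non-closed} if its geodesics form a minimal lamination $\Lambda_i$ that is not a closed geodesic. Then $S_i$ is the smallest open subsurface, bounded by closed geodesics, that contains $\Lambda_i$.

Thus $\vL$ is the set of lifts of the orbits of $\dot\Lambda_\mu$, and it has three properties.
\begin{itemize}
\item[(L1)] For no ergodic $\nu$ of positive speed does a geodesic of $\dot\Lambda_\nu$ cross $\Lambda_i$. This follows from the definition of the class.
\item[(L2)] No $T\in\G\setminus\{\Id\}$ fixes an endpoint of a geodesic of $\vL$. Otherwise $\Lambda_i$ would contain a closed geodesic.
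\item[(L3)] The geodesic flow on $\dot\Lambda_\mu$ is minimal. Indeed, a minimal subset $K$ projects onto $\Lambda_i$, so the dense orbit of $\dot\Lambda_\mu$ lies in $K$ or in the reversed set $-K$, which is also minimal.
\end{itemize}

Apply Poincar\'e recurrence to the measurable map sending a point to the class of $(z,\gamma_z)$ modulo $\G$. For almost every point, with lift $z$, we get $n_k\to+\infty$ and $T_k\in\G$ such that
\[T_k^{-1}\wt f^{n_k}(z)\to z\qquad\text{and}\qquad T_k^{-1}\gamma_z\to\gamma_z.\]
We fix such a point $z$ and put $Z=\{T\wt f^n(z)\mid T\in\G,\ n\in\Z\}\subset M$. The geodesics $\gamma_x$, $x\in Z$, are dense in $\vL$. The first part of the next lemma is a variant of \cite[Lemma~3.2]{GT2}, which comes from \cite{GSGL}.

\begin{lemma}\label{LemReturn}
\begin{enumerate}
\item If $x,x'\in Z$ and $\omega(x)\neq\alpha(x')$, there are $n_k\to+\infty$ and $T_k\in\G$ with $T_k^{-1}\wt f^{n_k}(x)\to x'$, $T_k^+\to\omega(x)$ and $T_k^-\to\alpha(x')$.
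\item Every neighbourhood of a point $x\in Z$ contains $x_1,x_2,x_3\in Z$ such that $\gamma_{x_3}$ separates $\gamma_{x_1}$ from $\gamma_{x_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the choice of $z$ and equivariance, we can arrange that $T_k^{-1}\wt f^{n_k}(x)\to x'$ and $T_k^{-1}\gamma_x\to\gamma_{x'}$. The first limit gives $T_kx'\to\omega(x)$. The points $T_k^{-1}x$ are at a constant distance from $T_k^{-1}\gamma_x$, and their projections on it lie further and further behind those of $T_k^{-1}\wt f^{n_k}(x)$. So $T_k^{-1}x\to\alpha(x')$. For isometries of the hyperbolic plane, these two limits imply the stated convergence of the fixed points.

(2) Take $x'=x$ above, with distinct $T_k$. The points $T_k^{-1}\wt f^{n_k}(x)\in Z$ tend to $x$, and their geodesics $T_k^{-1}\gamma_x$ tend to $\gamma_x$. These geodesics do not cross, and for large $k$ they share no endpoints, by (L2). Among any three of them, one therefore separates the other two.
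\end{proof}

Property (L1) is used only through the following lemma, a classical argument of rotation theory (compare \cite{GM}).

\begin{lemma}\label{LemSpeed}
Let $A$ be the axis of $T\in\G\setminus\{\Id\}$. Suppose that there are $\varepsilon>0$, points $y_j$ and times $n_j\to+\infty$ with $\pr_A(\wt f^{n_j}(y_j))-\pr_A(y_j)\ge\varepsilon n_j$. Then $A$ crosses no geodesic of $\vL$.
\end{lemma}

\begin{proof}
Both $\wt f$ and $\varphi=\pr_A\circ\wt f-\pr_A$ descend to the annulus $\wt S/\langle T\rangle$. As $\wt f$ moves points by at most $\delta$, they extend continuously to the two-end compactification, with the ends fixed and $\varphi=0$ there. A limit of the empirical measures of the given orbit segments is invariant and gives $\varphi$ a positive integral. So does one of its ergodic components, which must then be carried by the open annulus.

By Birkhoff's theorem, lifts of typical points of this component satisfy $\pr_A(\wt f^n(y))/n\to c>0$ as $n\to\pm\infty$. Their orbits thus go from $T^-$ to $T^+$. The projection of the component to $S$ is an ergodic measure of positive speed tracked by $A$, and (L1) applies.
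\end{proof}

Finally, minimality turns a qualitative statement about one geodesic into a uniform one.

\begin{lemma}\label{LemUniform}
Let $\mathcal R\subset\wt S\times\wt S$ be invariant under the diagonal action of $\G$. Suppose that for some $\gamma_0\in\vL$ there are neighbourhoods $U^+$ of $\omega(\gamma_0)$ and $U^-$ of $\alpha(\gamma_0)$ in $\overline S$ with $\mathcal R\cap(U^+\times U^-)=\emptyset$. Then $\pr_\gamma(y')-\pr_\gamma(y)$ is bounded below, uniformly in $\gamma\in\vL$ and $(y,y')\in\mathcal R$.
\end{lemma}

\begin{proof}
There are $s>0$ and a neighbourhood $O$ of $\dot\gamma_0(0)$ such that $\{\pr_\gamma\ge s\}\subset U^+$ and $\{\pr_\gamma\le-s\}\subset U^-$ whenever $\dot\gamma(0)\in O$. By (L3) there is $\ell$ such that every segment of length $\ell$ of a geodesic of $\vL$ has a tangent vector in $\G O$. If $\pr_\gamma(y)-\pr_\gamma(y')\ge2s+\ell$, some element of $\G$ therefore sends $(y,y')$ into $U^+\times U^-$.
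\end{proof}

\section{Leaves have bounded projections}\label{SecLeaves}

\begin{prop}\label{PropLeaves}
There is $C_1>0$ such that $\operatorname{diam}\pr_\gamma(\phi)\le C_1$ for every leaf $\phi\subset M$ and every $\gamma\in\vL$.
\end{prop}

\begin{proof}
Let $V$ be the neighbourhood of $z$ given by (F2), and take $x_1,x_2,x_3\in V$ as in Lemma~\ref{LemReturn}(2). By Lemma~\ref{LemReturn}(1) there are $n>2$ and $T\in\G$ with $\wt f^n(x_2)\in TV$, such that $T^-$ and $T^+$ are close to $\alpha(x_1)$ and $\omega(x_2)$. Follow $\beta_{x_2}$ from $\wt f(x_2)$ to $\wt f^{n-1}(x_2)$, and use (F2) to continue transversally to $T\wt f(x_2)$. The images of this path under the powers of $T$ form a proper transverse path $\eta$ from $T^-$ to $T^+$. Exchanging $x_1$ and $x_2$, we get another one, $\eta'$, from near $\alpha(x_2)$ to near $\omega(x_1)$.

These two paths cross $\gamma_{x_3}$ in opposite directions. Let $U^-$ and $U^+$ be small neighbourhoods of the endpoints of $\gamma_{x_3}$. By (I1), a path from $U^-$ to $U^+$ has intersection number $+1$ with one of $\eta,\eta'$ and $-1$ with the other. Such a path cannot be an arc of a leaf, since all crossings of that arc with transverse paths have the same sign. So no leaf meets both $U^-$ and $U^+$. Now apply Lemma~\ref{LemUniform} to the symmetric relation of lying on the same leaf.
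\end{proof}

\begin{coro}\label{CoroLeaves}
Let $x\in Z$ and $\gamma\in\vL$.
\begin{enumerate}
\item The closure of a leaf in $\overline S$ contains no endpoint of $\gamma$.
\item The leaf through $\beta_x(t)$ converges uniformly to $\omega(x)$ as $t\to+\infty$, and to $\alpha(x)$ as $t\to-\infty$. In particular $\beta_x$ is proper and its lifts to $\wh M$ are proper lines.
\item If $\gamma$ shares no endpoint with $\gamma_x$, the closure of $B_x$ contains no endpoint of $\gamma$.
\end{enumerate}
\end{coro}

\begin{proof}
The first point is immediate. By (F1), on a leaf met by $\beta_x|_{[n,n+1]}$ the function $\pr_\gamma$ is within $C_1+\delta$ of $\pr_\gamma(\wt f^n(x))$. This sequence tends to $\pm\infty$ if $\gamma=\gamma_x$, which gives (2). It is bounded in the situation of (3).
\end{proof}

\section{Typical bands cannot be crossed}\label{SecCross}

\begin{prop}\label{PropCross}
Let $\wh\beta$ be a lift of $\beta_x$, where $x\in Z$, and let $\wh B$ be the union of the leaves it meets. If a lifted piece of trajectory has both endpoints outside $\wh B$, they do not lie on opposite sides of $\wh\beta$.
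\end{prop}

\begin{proof}
Suppose that such a piece $\wh\sigma$ goes from a leaf $\lambda$ on one side of $\wh\beta$ to a leaf $\rho$ on the other. Then $\lambda\xrightarrow{m}\rho$ for some $m$. We shall use $\wh\sigma$ to switch, again and again, from one typical trajectory to another.

\medskip\noindent\emph{Five half-planes.}
The line $\wh\beta$ meets $\wh\sigma$ and avoids $\lambda$ and $\rho$, so it misses $\lambda^-$ and $\rho^+$. Let $a$ and $b$ be the leaves through $\wh\beta(-t)$ and $\wh\beta(t)$. For large $t$ they avoid $\wh\sigma$, by Corollary~\ref{CoroLeaves}(2), and then so do $a^-$ and $b^+$. Each of $\lambda^-,a^-,\rho^+,b^+$ thus misses the boundaries of the three others, so they are pairwise disjoint. They occur in this cyclic order, for one of the two orientations, because $\wh\beta$ separates $\lambda^-$ from $\rho^+$.

Take $x_1,x_2,x_3$ as in Lemma~\ref{LemReturn}(2), close enough to $x$ that $x_1$ and $x_2$ have lifts $\wh x_1,\wh x_2$ whose trajectories $\wh\beta_1,\wh\beta_2$ cross both $a$ and $b$. Since $\gamma_{x_1}$ and $\gamma_{x_2}$ share no endpoint, Corollary~\ref{CoroLeaves}(2) provides a leaf $a_1$ that is crossed by $\wh\beta_1$ before $a$ and avoided by $\wh\beta_2$. Choose $a_2$ symmetrically. Then $a_1^-$ misses $\wh\beta_2$, hence misses $a_2$, and conversely. So $a_1^-$ and $a_2^-$ are disjoint half-planes in $a^-$. Exchanging $x_1$ and $x_2$ if necessary, we have the cyclic order
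\begin{equation}\label{EqOrder}
\lambda^-,\quad a_1^-,\quad a_2^-,\quad\rho^+,\quad b^+ .
\end{equation}
Fix $N$ such that $\wh f^{-N}(\wh x_j)\in\inte a_j^-$ and $\wh f^N(\wh x_j)\in\inte b^+$ for $j=1,2$.

\medskip\noindent\emph{A return from $x_2$ to $x_1$.}
Let $b_0\subset M$ be the projection of $b$. By Lemma~\ref{LemReturn}(1) and Corollary~\ref{CoroLeaves}(1), there are $n>2N$ and $T\in\G$ such that:
\begin{itemize}
\item $T^{-1}\wt f^n(x_2)$ is as close to $x_1$ as we wish;
\item the axis $A$ of $T$ crosses $\gamma_{x_3}$, being close to the geodesic from $\alpha(x_1)$ to $\omega(x_2)$;
\item $T^\pm$ are not in the closure of $b_0$, so that $\pr_A$ is bounded on $b_0$.
\end{itemize}
Let $g$ be the lift of $T$ for which $g^{-1}\wh f^n(\wh x_2)$ is close to $\wh x_1$. It commutes with $\wh f$ and preserves the foliation. We have $\wh f^{n-N}(\wh x_2)\in ga_1^-$ and $\wh f^{n+N}(\wh x_2)\in gb^+$, so $\wh\beta_2$ crosses $a_2$, $b$, $ga_1$ and $gb$ in this order. Hence, with $n'=n+2N$,
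\[a_1^-\subset b^-\subset ga_1^-,\qquad gb^+\subset b^+,\qquad a_2\xrightarrow{n'}gb .\]

\medskip\noindent\emph{Iteration.}
For $j\geq0$ let $u_j=g^{-j}a_1$, so that $u_j^-\subset a_1^-$. Suppose that $u_j\xrightarrow{k}b$. By \eqref{EqOrder}, the pair $u_j^-,b^+$ is linked with $\lambda^-,\rho^+$, and Lemma~\ref{LemForcing} gives $u_j\xrightarrow{k+m}\rho$. Next, the pair $u_j^-,\rho^+$ is linked with $a_2^-,gb^+$, and the lemma gives $u_j\xrightarrow{k+m+n'}gb$. In other words, $u_{j+1}\xrightarrow{k+m+n'}b$. Starting from $u_0\xrightarrow{2N}b$, we obtain
\[a_1\xrightarrow{\,2N+j(m+n')\,}g^jb\qquad\text{for all }j\ge1 .\]

A piece of trajectory realising this crosses $b$ and then $g^jb$. By (F1), some orbit of $\wt f$ goes from within $\delta$ of $b_0$ to within $\delta$ of $T^jb_0$ in time $O(j)$. Along it, $\pr_A$ increases by $j$ times the translation length of $T$, up to a bounded error. Since $A$ crosses $\gamma_{x_3}$, this contradicts Lemma~\ref{LemSpeed}.
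\end{proof}

\section{Deviations along the lamination, and orientability}\label{SecDir}

Call an oriented geodesic $c$ \emph{travelled} if, for all neighbourhoods $U^-$ of $\alpha(c)$ and $U^+$ of $\omega(c)$, some forward orbit in $\wt S$ goes from $U^-$ to $U^+$. Each $\gamma_x$, $x\in Z$, is travelled. The next lemma says that the passage between two overlapping bands is one-way.

\begin{lemma}\label{LemOneWay}
Let $x_1,x_2\in Z$ satisfy $B_{x_1}\cap B_{x_2}\ne\emptyset$. Consider the travelled geodesics that belong to $\vL$ up to orientation and separate $\gamma_{x_1}$ from $\gamma_{x_2}$. Either $\gamma_{x_1}$ is on the left of all of them, or it is on the right of all of them.
\end{lemma}

\begin{proof}
We may assume that one such geodesic exists. Choose lifts $\wh\beta_1,\wh\beta_2$ of the two trajectories that cross a common leaf $\phi$. Their intersection is compact, by Corollary~\ref{CoroLeaves}(2). If it is not empty, replace $\phi$ by a common leaf slightly before the first intersection point. The rays $\wh\beta_1\cap\phi^-$ and $\wh\beta_2\cap\phi^-$ are now disjoint. Assume that the first is on the left of the second, the other case being symmetric. Then $L(\wh\beta_1)\cap\phi^-\subset L(\wh\beta_2)$, where $L$ denotes the left side of a line.

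Let $\wh\eta$ be the line formed by $\wh\beta_1\cap\phi^-$, an arc of $\phi$, and $\wh\beta_2\cap\phi^+$. Its left side coincides with $L(\wh\beta_1)$ in $\inte\phi^-$ and with $L(\wh\beta_2)$ in $\inte\phi^+$. Consider a lifted piece of trajectory from $u$ to $v$, both outside the bands of $\wh\beta_1$ and $\wh\beta_2$, with $u\in L(\wh\eta)$.
\begin{itemize}
\item If $u\in\phi^-$, then $u\in L(\wh\beta_1)\cap L(\wh\beta_2)$. By Proposition~\ref{PropCross}, the same holds for $v$.
\item If $u\in\phi^+$, then $u\in L(\wh\beta_2)$. So $v\in L(\wh\beta_2)\cap\phi^+$, by the same proposition.
\end{itemize}
In both cases $v\in L(\wh\eta)$.

The projection $\eta$ of $\wh\eta$ runs from $\alpha(x_1)$ to $\omega(x_2)$ in $B_{x_1}\cup B_{x_2}$. By (I2), the numbers $\sigma\wedge\eta$ never take opposite signs as $\sigma$ ranges over the pieces of trajectory with endpoints outside $B_{x_1}\cup B_{x_2}$. For a geodesic $c$ as in the statement, Corollary~\ref{CoroLeaves}(3) shows that there is such a piece going from near $\alpha(c)$ to near $\omega(c)$. We conclude by (I1).
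\end{proof}

\begin{proof}[Proof of Theorem E]
Take $x_1,x_2,x_3$ close to $z$ as in Lemma~\ref{LemReturn}(2). By (F2), the bands $B_{x_1}$ and $B_{x_2}$ both contain the leaf of $z$. As $\gamma_{x_3}$ is travelled, Lemma~\ref{LemOneWay} shows that its reverse is not. Apply Lemma~\ref{LemUniform} with $\gamma_0=\gamma_{x_3}$ and $\mathcal R=\{(y,\wt f^n(y))\mid y\in\wt S,\ n\ge0\}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem E applied to the orbit of $z$, the reverse of $\gamma_z$ is not in $\vL$. So the minimal sets $\dot\Lambda_\mu$ and $-\dot\Lambda_\mu$ are distinct, hence disjoint. The projection $\dot\Lambda_\mu\to\Lambda_i$ is then a continuous bijection between compact sets, and its inverse is an orientation.
\end{proof}

\section{Deviations across the lamination}\label{SecAcross}

\subsection{Two disjoint invariant sets}

For $x\in Z$ and $p\notin\beta_x$, let $w_x(p)$ be the intersection number with $\beta_x$ of a path that ends at $p$ and starts near a point of $\partial\wt S$ strictly on the right of $\gamma_x$. The function $w_x$ is locally constant. It equals $0$ near the ideal points on the right of $\gamma_x$ and, with a suitable sign convention, $1$ near those on the left. Proposition~\ref{PropCross} and (I2) give:
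\begin{equation}\label{EqW}
\text{for every }y\in M,\quad w_x\text{ is constant on }\beta_y\setminus B_x .
\end{equation}

Put $r=C+C_1+\delta$. Let $H$ be a half-plane $\{\pr_{\gamma'}\ge t\}$ or $\{\pr_{\gamma'}\le t\}$, where $\gamma'\in\vL$. Its \emph{enlargement} is $\{\pr_{\gamma'}\ge t-r\}$ or $\{\pr_{\gamma'}\le t+r\}$ respectively. We call $H$ \emph{safe} for $\gamma\in\vL$ if its enlargement and $\gamma$ have disjoint closures in $\overline S$. Let $\U_L(\gamma)$ be the union of all the iterates $\wt f^n(H)$, $n\in\Z$, of the safe half-planes on the left of $\gamma$. Define $\U_R(\gamma)$ likewise.

\begin{lemma}\label{LemSafe}
If $x\in Z$ and $H$ is safe for $\gamma_x$, then $H\cap B_x=\emptyset$, and $w_x$ equals $1$ or $0$ on $H$ according as $H$ is on the left or on the right. For every $\gamma\in\vL$, the sets $\U_L(\gamma)$ and $\U_R(\gamma)$ are disjoint.
\end{lemma}

\begin{proof}
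Suppose that a leaf of $B_x$ meets $H=\{\pr_{\gamma'}\ge t\}$. By (F1) and Proposition~\ref{PropLeaves}, we have $\pr_{\gamma'}(\wt f^n(x))\ge t-C_1-\delta$ for some $n$. By Theorem E all later iterates lie in the enlargement of $H$. Its closure then contains $\omega(x)$, which contradicts safety. For a half-plane of the other type, use earlier iterates and $\alpha(x)$. As $H$ is connected and reaches $\partial\wt S$, the value of $w_x$ follows.

By \eqref{EqW}, and because points outside $M$ are fixed, no orbit meets safe half-planes on both sides of $\gamma_x$. This extends to every $\gamma\in\vL$, since safety is an open condition on $\gamma$ and the $\gamma_x$ are dense.
\end{proof}

\subsection{Construction of the graph}

Let $G$ be the set of points $y$ for which there are $\gamma'\in\vL$ and $n^-,n^+\in\Z$ with
\begin{equation}\label{EqG}
\pr_{\gamma'}\big(\wt f^{n^+}(y)\big)-\pr_{\gamma'}\big(\wt f^{n^-}(y)\big)>2r+1 .
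\end{equation}
It is open, invariant under $\wt f$ and $\G$, and contains $z$. The next lemma plays the role of \cite[Lemma~4.4]{GT2}.

\begin{lemma}\label{LemGraph}
There are a finite connected graph $X\subset S$ with $\wt X\subset G$, and an open subsurface $S_X\supset S_i$ bounded by closed geodesics, such that $i_*\pi_1(X)=i_*\pi_1(S_X)$. Moreover, there is $d_1$ such that each component of $\wt S\setminus\wt X$ either has diameter at most $d_1$, or lies within $d_1$ of a component of the preimage of $S\setminus S_X$.
\end{lemma}

\begin{proof}
Let $G_0$ be the component of $G$ containing $z$, and let $\Gamma$ be its stabiliser in $\G$. Take $T_k$ and $n_k$ from Lemma~\ref{LemReturn}(1) with $x=x'=z$. For large $k$, the map $T_k^{-1}\wt f^{n_k}$ preserves $G_0$. Since $\wt f$ commutes with $\G$, it follows that $T_k$ normalises $\Gamma$ and that the commutators $[T_k^{-1},T_l^{-1}]$ lie in $\Gamma$. These are not all trivial: otherwise the $T_k$ would have a common axis, necessarily $\gamma_z$, contrary to (L2).

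So the limit set of $\Gamma$ has at least two points. Being closed and $T_k$-invariant, it contains $T_k^\pm$, and therefore $\alpha(z)$ and $\omega(z)$. In particular $\Gamma$ is not cyclic.

The rest is standard surface topology. Exhaust the projection of $G_0$ by compact connected subsurfaces, and add to each one the discs of its complement. The resulting incompressible subsurfaces increase, so their isotopy class is eventually constant. Thus the projection of $G_0$ contains a compact connected subsurface $\Sigma$, which we may take with non-empty boundary, such that $i_*\pi_1(\Sigma)=\Gamma$. Its filling is isotopic to a compact core of an open subsurface $S_X$ bounded by closed geodesics. One lift of $S_X$ is the interior of the convex hull of the limit set of $\Gamma$.

This hull contains $\gamma_z$, so $\Lambda_i$ does not cross $\partial S_X$. Having no closed geodesic, $\Lambda_i$ lies in $S_X$, whence $S_i\subset S_X$. Let $X$ be a spine of $\Sigma$. The last assertion holds because an isotopy of $S$ moves the points of $\wt S$ by a bounded distance.
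\end{proof}

\begin{lemma}\label{LemFar}
There is $C_0$ such that, for all $\gamma\in\vL$, every point of $\wt X$ at distance at least $C_0$ from $\gamma$ belongs to $\U_L(\gamma)$ or to $\U_R(\gamma)$, according to its side.
\end{lemma}

\begin{proof}
As $X$ is compact, there is $N$ such that each $y\in\wt X$ satisfies \eqref{EqG} with $|n^\pm|\le N$. Let $y^\pm=\wt f^{n^\pm}(y)$. These two points lie within $N\delta$ of $y$, and they belong to the half-planes
\[H^-=\{\pr_{\gamma'}\le\pr_{\gamma'}(y^-)\},\qquad H^+=\{\pr_{\gamma'}\ge\pr_{\gamma'}(y^+)\}.\]
The enlargements of $H^-$ and $H^+$ lie in $\{\pr_{\gamma'}\le s\}$ and $\{\pr_{\gamma'}\ge s+1\}$ for some $s$. Any geodesic joining the closures of the latter two sets passes within a universal distance $\kappa$ of $\gamma'(s)$. This applies to the segment $[y^-,y^+]$, and it applies to $\gamma$ if neither $H^-$ nor $H^+$ is safe. In that case $d(y,\gamma)\le N\delta+2\kappa$.

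Take $C_0>N\delta+2\kappa$. If $d(y,\gamma)\ge C_0$, one of $H^\pm$ is safe. It is on the same side of $\gamma$ as $y$, because it contains $y^-$ or $y^+$.
\end{proof}

\subsection{Proof of Theorem B}

Fix $\gamma\in\vL$ and write $\U_L,\U_R$ for the two disjoint invariant sets of Lemma~\ref{LemSafe}. Let $\X^-\subset L(V_{C_0}(\gamma))$ be a component of $\wt S\setminus\wt X$. By Lemma~\ref{LemFar}, its boundary lies in $\U_L$.

Let $H$ be a safe half-plane on the right. Each iterate $\wt f^n(H)$ is connected and avoids $\partial\X^-$. It meets $R(\gamma)$, because $\wt f^n$ moves points by a bounded distance. Hence it misses $\X^-$. Arguing in the same way for a component $\X^+\subset R(V_{C_0}(\gamma))$, we get
\begin{equation}\label{EqComp}
\partial\X^-\subset\U_L,\quad\overline{\X^-}\cap\U_R=\emptyset,\qquad
\partial\X^+\subset\U_R,\quad\overline{\X^+}\cap\U_L=\emptyset .
\end{equation}
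The connected set $\wt f^n(\overline{\X^-})$ therefore avoids $\partial\X^+$. It contains points of $\U_L$, which are not in $\X^+$. So it is disjoint from $\X^+$. \qed

\subsection{Proof of Theorem D}

It remains to treat orbits that travel in unbounded components of $\wt S\setminus\wt X$ passing near $\gamma$. We first refine the choice of the typical point.

\begin{lemma}\label{LemTwoSided}
For the lifts $y$ of $\mu$-almost every point, $\gamma_y$ is a limit from each side of geodesics $T\gamma_y$, $T\in\G$, that share no endpoint with it.
\end{lemma}

\begin{proof}
Only countably many geodesics of the lifted lamination are isolated on one side, since these bound its complementary regions. A given geodesic $\gamma_0$ tracks almost no point. Otherwise $\pr_{\gamma_0}(y)$, evaluated at the lift $y$ tracked by $\gamma_0$ (unique by (L2)), would be a measurable function tending to $+\infty$ along orbits, contrary to recurrence.

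So almost surely $\gamma_y$ is accumulated on both sides by other geodesics of the lamination. By Theorem A they converge as oriented geodesics, and by density we may take them of the form $T\gamma_y$ with $T\neq\Id$. A common endpoint would be fixed by $T$.
\end{proof}

We assume that $z$ has this property. Fix $x\in Z$ and put $\gamma=\gamma_x$; no constant below depends on $x$. Let $W_L$ be the set of $y\in M$ such that $\beta_y$ has a point outside $B_x$ at which $w_x=1$. Define $W_R$ likewise with $w_x=0$. By \eqref{EqW} and Lemma~\ref{LemSafe},
\begin{equation}\label{EqWLR}
W_L\cap W_R=\emptyset,\qquad\U_L\cap M\subset W_L,\qquad\U_R\cap M\subset W_R .
\end{equation}
The next two lemmas also hold with left and right exchanged.

\begin{lemma}\label{LemFacing}
Suppose that the axis of $T\in\G\setminus\{\Id\}$ lies on the left of $\gamma$. If $\beta_y$ meets a leaf $\phi$ and its image $T\phi$, then $y\in W_L$.
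\end{lemma}

\begin{proof}
Choose $x'\in Z$ such that $\gamma'=\gamma_{x'}$ separates $\gamma$ from the axis of $T$ and is close to $\gamma$ as an oriented geodesic. Let $J\subset\partial\wt S$ be the closed arc on the right of $\gamma'$. It contains no fixed point of $T$, so neither of $J$ and $TJ$ contains the other. As $\gamma'$ and $T\gamma'$ do not cross, these arcs have disjoint interiors.

Thus the travelled geodesics $\gamma'$ and $T\gamma'$ both separate $\gamma$ from $T\gamma$, and $\gamma$ is on the right of the first and on the left of the second. Lemma~\ref{LemOneWay} gives $B_x\cap TB_x=\emptyset$ (compare \cite[Lemma~3.6]{GT2}).

Let $Q=B_x\cup\{w_x\ne1\}$. This set is connected, and it contains every leaf that it meets. The connected set $TB_x$ misses $\beta_x$ and accumulates at $T\omega(x)$, on the left of $\gamma$. So $w_x=1$ on $TB_x$, and $Q\cap TB_x=\emptyset$. It follows that $w_{Tx}$ is constant on $Q$. The constant is $1$, since $Q$ accumulates at $\omega(x)$, on the left of $T\gamma$. Hence $Q\cap TQ=\emptyset$, and one of $\phi$ and $T\phi$ lies outside $Q$.
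\end{proof}

From now on the contractible fixed points form an inessential set. Call a point \emph{left-enclosed} if it lies in the closure of a component $\X^-\subset L(V_{C_0}(\gamma))$ of $\wt S\setminus\wt X$, and define \emph{right-enclosed} likewise. The two steps of the next proof follow \cite[Lemmas~4.11 and~4.12]{GT2}.

\begin{lemma}\label{LemDichotomy}
There is $\overline C$ such that every orbit meeting both $L(V_{\overline C}(\gamma))$ and $R(\gamma)$ either contains a left-enclosed point or lies in $W_L$.
\end{lemma}

\begin{proof}
Consider the components $\Y$ of the preimage of $S\setminus S_X$. They are closed, convex and disjoint from $\gamma$. They are finite in number modulo $\G$, and their stabilisers act cocompactly on them. Distinct components are at a distance bounded below by a positive constant. By convexity, the set of points within $d_2=C_0+d_1+\delta+1$ of two distinct components has diameter at most some constant $d_3$. Put $C_2=d_2+d_3$.

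Suppose that the orbit has no left-enclosed point. For $\overline C>C_2$, it has consecutive points $y_0,\dots,y_m\in L(V_{C_2}(\gamma))$, in forward or backward time, with $d(y_0,\gamma)>\overline C$ and $d(y_m,\gamma)\le C_2+\delta$.

\medskip\noindent\emph{These points follow a single component.}
Each $y_j$ lies in the closure of a component of $\wt S\setminus\wt X$ that meets $V_{C_0}(\gamma)$, and so has diameter greater than $d_1$. By Lemma~\ref{LemGraph}, some $\Y_j$ is within $d_1$ of $y_j$ and within $C_0+d_1$ of $\gamma$.

Let $q$ be the point of $\gamma$ closest to $y_j$. Every segment from $y_j$ to $\gamma$ passes within $1$ of $q$. By convexity, both $y_j$ and $q$ are therefore within $d_2$ of $\Y_j$ and of $\Y_{j+1}$. Since $d(y_j,q)>d_3$, we get $\Y_j=\Y_{j+1}$. So all the $\Y_j$ equal one component $\Y$, which lies on the left of $\gamma$.

\medskip\noindent\emph{They visit two translates of a small open set.}
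The set $\Fix(I)$ consists of contractible fixed points. It thus has an open neighbourhood whose preimage $\Delta\subset\wt S$ has components of bounded diameter. Let $O\supset\wt S\setminus M$ be the open set of points whose isotopy path lies in $\Delta$. An orbit segment contained in $O$ stays in one component of $\Delta$, so its diameter is bounded.

The set of points outside $O$ and within $d_1$ of $\Y$ lies in $M$, and it is compact modulo the stabiliser of $\Y$. Cover it by the translates, under this stabiliser, of $p$ neighbourhoods as in (F2), each of diameter at most $1$. We can take the same $p$ for all $\Y$.

If $\overline C$ is large enough, more than $p$ of the $y_j$ are outside $O$ and at mutual distances greater than $1$. Two of them lie in distinct translates of the same neighbourhood. By (F2), the trajectory then meets a leaf $\phi$ and its image $T\phi$, where $T\neq\Id$ stabilises $\Y$. The axis of $T$ lies in $\Y$, and Lemma~\ref{LemFacing} applies.
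\end{proof}

\begin{proof}[End of the proof of Theorem D]
Put $P_L=L(V_{\overline C}(\gamma))$ and $P_R=R(V_{\overline C}(\gamma))$.

First, $\U_L\cap P_R=\emptyset$. Indeed, the orbit of a common point would meet both $L(\gamma)$ and $P_R$. By Lemma~\ref{LemDichotomy} it would contain a right-enclosed point, contrary to \eqref{EqComp}, or lie in $W_R$, contrary to \eqref{EqWLR}.

Next, the orbit of a left-enclosed point avoids $P_R$. Indeed, $P_R$ is connected, avoids $\wt f^n(\partial\X^-)\subset\U_L$, and is not contained in $\wt f^n(\X^-)$. So it misses $\wt f^n(\overline{\X^-})$. Symmetrically, the orbit of a right-enclosed point avoids $P_L$.

An orbit meeting both $P_L$ and $P_R$ would thus have no enclosed point. By Lemma~\ref{LemDichotomy} it would lie in $W_L\cap W_R$, which is empty. This proves the first assertion for the geodesics $\gamma_x$, and by density for all of $\vL$.

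Finally, let $y$ be as in Lemma~\ref{LemTwoSided} and suppose that $\wt f^n(y)\in L(V_{\overline C}(\gamma_y))$. The same holds with $\gamma_y$ replaced by some $\gamma'\in\vL$ slightly to its left and sharing no endpoint with it. But $\omega(y)$ is strictly on the right of $\gamma'$, so the orbit of $y$ also meets $R(V_{\overline C}(\gamma'))$. This contradicts the first assertion. The other side is symmetric.
\end{proof}

\end{document}
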